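# Loading of atoms into an optical trap with a phase-space density independent of atom number

Claude

*Autonomous unpublished manuscript*

## Abstract

We propose a method for loading an optical trap near quantum degeneracy in which photon reabsorption does not limit the atom number. The atoms are sideband cooled in an optical lattice, and the optical pumping beam is replaced by diffuse, spatially incoherent light. For the many-atom master equation in the Lamb-Dicke regime, we prove that this pump works at no less than one fifth of the single-atom rate. The bound holds for any atom number and any state, to all orders of multiple scattering. The phase-space density (PSD) then approaches the lattice filling in a number of cycles independent of the cloud size. With a fixed number of plane-wave pump beams, in contrast, the probability of recoil-free pumping tends to zero for large clouds. For $^{87}$Rb at 40% filling, the model gives $8\times10^7$ atoms at a PSD of at least 0.36. The results are theoretical.

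## I. Introduction

The PSD at which an optical trap is loaded decides how many atoms must be evaporated to obtain a quantum gas. Shibata, Yonekawa, and Tojo [1] loaded $3.1\times10^6$ rubidium atoms from a molasses of $1.8\times10^8$ atoms and obtained a PSD of $1.1\times10^{-3}$. Sideband cooling of cesium in a lattice has reached 1/500 with $3\times10^8$ atoms [2], and 1/30 with spatial compression [3].

Laser cooling has also reached degeneracy, but in much smaller samples [4–7]. Urvoy *et al.* crossed the transition with $2.5\times10^4$ atoms [5]. Cooling in a lattice has put 62% of about $6\times10^5$ atoms into the vibrational ground state at unit filling [7].

A basic obstacle to larger samples is reabsorption of the photons emitted during optical pumping. Detuning the pump does not remove it, because an emitted photon and the pump together drive a resonant two-photon transition. Slow pumping, known as *festina lente*, reduces the resulting heating [8, 9], but radiation remains trapped in a thick cloud [10]. Gorges *et al.* [11] reduced reabsorption by modulating the pump in space and frequency. Their idea is the closest precedent for this work.

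We show that a pump with isotropically distributed, mutually incoherent components removes the dependence on cloud size. We first prove a lower bound on the collective pumping rate, and then show that plane-wave pumps fail in large clouds however slow they are. Finally, we use the bound to prove convergence to the vibrational ground state and to obtain the PSD. The proofs concern the master equation of Sec. II, whose limitations are estimated in Sec. VII.

## II. Proposed setup

As in Ref. [12], the atoms are cooled in a deep lattice before transfer to the trap. We consider $N$ atoms on arbitrary distinct sites $\mathbf R_j$ of a cubic lattice with spacing $a$. The vibration of atom $j$ along axis $\alpha$ has number operator $n_{j\alpha}=\hat a_{j\alpha}^\dagger\hat a_{j\alpha}$ and zero-point amplitude $u_{j\alpha}$. The pump wave number is $k=2\pi/\lambda$, and the Lamb-Dicke parameter is $\eta=k\max u_{j\alpha}$.

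Each atom has a bright manifold, which scatters the pump, and a dark manifold, which does not. For $^{87}$Rb at zero magnetic field these are $F=2$ and $F=1$. With $P_j$ the bright projector, we write
$$N_b=\sum_jP_j,\qquad N_v=\sum_{j,\alpha}n_{j\alpha}.$$

After elimination of the excited state, scattering is described by two tensors of internal operators. The tensor $A^{\mu\nu}$ takes bright states to dark states, and $B^{\mu\nu}$ takes bright states to bright states. The indices label the emitted and absorbed polarizations. The single-atom pumping rate $\gamma$ and the branching ratio $\beta$ are defined by
$$\sum_{\mu\nu}A^{\mu\nu\dagger}A^{\mu\nu}=\gamma P,\qquad \sum_{\mu\nu}B^{\mu\nu\dagger}B^{\mu\nu}=\gamma(\beta^{-1}-1)P. \tag{1}$$
A rotational scalar cannot change $F$, so $A$ is traceless: $\sum_\mu A^{\mu\mu}=0$.

Scattering from a pump mode $(\mathbf k_p,\mathbf e)$ into a mode $(\mathbf k,\boldsymbol\epsilon)$ transfers the wave vector $\mathbf q=\mathbf k_p-\mathbf k$. For $T=A,B$ the jump operators are
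$$J_T=\sum_jJ_{T,j},\qquad J_{T,j}=\tfrac32e^{i\mathbf q\cdot\mathbf R_j}\sum_{\mu\nu}\epsilon_\mu^*T_j^{\mu\nu}e_\nu .$$
The pump components beat faster than the atoms respond, so their contributions add. For resolved sidebands and to leading order in $\eta$, the collective master equation [13] for the state $\sigma$ becomes
$$\dot\sigma=-\frac i\hbar[H,\sigma]+\sum_{T=A,B}\Big\langle\mathcal D[J_T]+\sum_{j,\alpha}q_\alpha^2u_{j\alpha}^2\big(\mathcal D[J_{T,j}\hat a_{j\alpha}^\dagger]+\mathcal D[J_{T,j}\hat a_{j\alpha}]\big)\Big\rangle_{\Omega}\sigma . \tag{2}$$
Here $\mathcal D[J]\sigma=J\sigma J^\dagger-\frac12\{J^\dagger J,\sigma\}$. The bracket $\langle\cdot\rangle_\Omega$ averages uniformly over the directions of $\mathbf k$ and $\mathbf k_p$ and sums over both polarizations of each.

The Hamiltonian contains the light shifts and the full light-induced dipole-dipole interaction. It commutes with $N_b$ and with each $n_{j\alpha}$, and our bounds for the diffuse pump use nothing else about it. Multiple scattering is contained to all orders in $H$ and $\mathcal D[J_T]$. Equation (2) omits terms that transfer a vibrational quantum between sites, which oscillate at the difference of the site frequencies. We restore them at the end of Sec. V.

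The jumps $n_{j\alpha}\to n_{j\alpha}\pm1$ have rate operators $K_{j\alpha}(n_{j\alpha}+1)$ and $K_{j\alpha}n_{j\alpha}$, where
$$K_{j\alpha}=\sum_T\langle q_\alpha^2u_{j\alpha}^2J_{T,j}^\dagger J_{T,j}\rangle_\Omega .$$
In $q^2=2k^2-2\mathbf k\cdot\mathbf k_p$, the last term is odd in $\mathbf k$ and averages to zero. Hence
$$\sum_\alpha K_{j\alpha}\le\kappa P_j,\qquad \frac{d\langle N_v\rangle}{dt}\le\kappa\langle N_b\rangle,\qquad\kappa=\frac{2\eta^2\gamma}{\beta}. \tag{3}$$
The heating is therefore controlled by how long the excitations stay in the cloud.

## III. Dependence of pumping on the lattice spacing

Equation (2) gives $d\langle N_b\rangle/dt=-\langle\hat\Gamma\rangle$, with $\hat\Gamma=\langle J_A^\dagger J_A\rangle_\Omega$.

**Result 1.** *For every $a>\lambda/2$ there is a constant $c>0$, depending only on $a/\lambda$, such that*
$$\hat\Gamma\ \ge\ c\sum_{j,\mu,\nu}A_j^{\mu\nu\dagger}A_j^{\mu\nu}=c\gamma N_b \tag{4}$$
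*for every set of occupied sites. For $a=2\lambda/3$ one can take $c=1/5$.*

Thus $\langle N_b\rangle$ decays at least as fast as $e^{-c\gamma t}$ from any state. The reason is that a plane-wave pump confines $\mathbf q$ to a spherical surface, whereas the diffuse pump fills a ball. This ball is large enough to phase match every spin wave of the lattice. The proof is a lattice version of Ingham's inequality for trigonometric sums [14].

### A. Polarization average

For independent uniform directions, $\mathbf q$ has the probability density
$$w(q)=\frac1{8\pi k^2q},\qquad q<2k.$$
Fix $\mathbf q$ along $\hat{\mathbf z}$, and set $s=q/2k$ and $v=\sqrt{1-s^2}$. In cylindrical coordinates,
$$\hat{\mathbf k}_p=s\hat{\mathbf z}+v\hat{\mathbf r},\qquad \hat{\mathbf k}=-s\hat{\mathbf z}+v\hat{\mathbf r},$$
with uniform azimuth. The pump polarizations are $\hat{\boldsymbol\phi}$ and $v\hat{\mathbf z}-s\hat{\mathbf r}$. The emitted polarizations are $\hat{\boldsymbol\phi}$ and $v\hat{\mathbf z}+s\hat{\mathbf r}$.

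For a numerical tensor $T$, let $\mathcal F(T)$ be the azimuthal average of $\sum_{\boldsymbol\epsilon,\mathbf e}|\boldsymbol\epsilon^*\cdot T\cdot\mathbf e|^2$. Components with different angular momentum about $\hat{\mathbf z}$ do not mix. Substituting the four polarization pairs diagonalizes $\mathcal F$ on the eight traceless tensors as follows, where $\mathbf e_\pm=(\hat{\mathbf x}\pm i\hat{\mathbf y})/\sqrt2$.

| Tensor | Eigenvalue |
|---|---|
| $\mathbf e_\pm\mathbf e_\pm$ | $(1+s^2)^2/4$ |
| $\mathbf e_\pm\hat{\mathbf z}+\hat{\mathbf z}\mathbf e_\pm$ | $v^2/2$ |
| $\mathbf e_\pm\hat{\mathbf z}-\hat{\mathbf z}\mathbf e_\pm$ | $v^2(1+2s^2)/2$ |
| $\hat{\mathbf x}\hat{\mathbf y}-\hat{\mathbf y}\hat{\mathbf x}$ | $s^2$ |
| $2\hat{\mathbf z}\hat{\mathbf z}-\hat{\mathbf x}\hat{\mathbf x}-\hat{\mathbf y}\hat{\mathbf y}$ | $[1+(1+v^2)^2]/6$ |

Every eigenvalue is at least $\min(s^2,v^2/2)$. For the last row, note that this minimum never exceeds 1/3.

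Define $S^{\mu\nu}(\mathbf q)=\sum_je^{i\mathbf q\cdot\mathbf R_j}A_j^{\mu\nu}$. Each matrix element of $S$ is a traceless tensor, so
$$\hat\Gamma\ge\frac94\int d^3q\;w(q)\min(s^2,v^2/2)\sum_{\mu\nu}S^{\mu\nu\dagger}S^{\mu\nu}. \tag{5}$$

We now measure wave vectors in units of $2\pi/a$, so that $2k$ becomes $\Lambda=2a/\lambda$. The operator $S$ has period 1 in each component of $\mathbf q$. Integrating $S^\dagger S$ over a unit cell removes all terms with two different sites. Folding Eq. (5) into one cell therefore gives Eq. (4), with
$$c=\frac9{8\pi\Lambda^4}\min_{\mathbf Q}\Sigma(\mathbf Q),\qquad\Sigma(\mathbf Q)=\sum_{\mathbf G\in\mathbb Z^3}\chi(|\mathbf Q-\mathbf G|). \tag{6}$$
Here $\chi(q)=\min\{q,(\Lambda^2-q^2)/2q\}$ for $q<\Lambda$, and $\chi=0$ otherwise.

Every $\mathbf Q$ has a lattice point at a distance in $(0,1]$. For $\Lambda>1$, the continuous periodic function $\Sigma$ is thus everywhere positive, and $c>0$.

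### B. Evaluation for $a=2\lambda/3$

Here $\Lambda=4/3$. The convex function $8/(9q)-q/2+q^2/2$ exceeds 0.859 at $q=1.16$, where its slope lies between $-0.001$ and 0. It therefore exceeds $6/7$ on $(0,4/3]$. It follows that, for all $q$,
$$\chi(q)\ge\min\{q,\ \tfrac67-\tfrac12q^2\}. \tag{7}$$
For $q^2\ge1/2$, the second entry is the smaller one.

By symmetry we take $\mathbf Q=(x,y,z)$ with $\frac12\ge x\ge y\ge z\ge0$. Put $r=|\mathbf Q|$, so that $x\ge r/\sqrt3$. The distance $r_1$ to $(1,0,0)$ satisfies $r_1^2=1-2x+r^2$ and $r_1\ge\max(r,1-r)$. The four points $(0,\pm1,0)$ and $(0,0,\pm1)$ are all at squared distance at least 1/2.

*Case $r^2\le3/8$.* By Eq. (7), these four points contribute at least $10/7-2r^2$. The origin contributes $r$. The point $(1,0,0)$ contributes at least $\min\{r_1,\ 5/14+x-r^2/2\}$. Thus $\Sigma$ is at least the smaller of
$$\max(1,2r)+\tfrac{10}7-2r^2>1.9\qquad\text{and}\qquad\tfrac{25}{14}+r\big(1+\tfrac1{\sqrt3}-\tfrac52r\big)\ge\tfrac{25}{14}.$$

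*Case $r^2\ge3/8$.* Now $x>1/3$, so $r_1^2\le1-2x+3x^2\le3/4$. Both $r^2$ and $r_1^2$ lie in $[3/8,3/4]$, where $\chi>0.593$. Since $y+z\ge2(y^2+z^2)$, the points $(0,1,0)$ and $(0,0,1)$ contribute at least
$$\tfrac57-r^2+y+z\ \ge\ \tfrac57+r^2-2x^2\ >\ 0.589 .$$

In both cases $\Sigma>1.77$. Equation (6) then gives $c>729\times1.77/(2048\pi)>1/5$, which completes the proof.

## IV. Dependence on the number of pump beams

We next show that diffuse illumination cannot be replaced by slow pumping. Consider $N\ge\mathrm{const}\times L^3$ atoms within a ball of radius $L$, all in the vibrational ground state. One atom, chosen at random, is bright, and the Zeeman states are uniformly mixed. Let $p_0$ be the probability that the excitation leaves the cloud before any vibrational jump occurs.

**Result 2.** *With the diffuse pump,*
$$p_0\ge\frac1{1+\xi},\qquad\xi=\frac{\kappa}{c\gamma}=\frac{2\eta^2}{\beta c}. \tag{8}$$
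*Suppose instead that the pump is a fixed finite set of mutually incoherent plane waves, with $\sum_\alpha K_{j\alpha}\ge\kappa_0P_j$ for some fixed $\kappa_0>0$. Then $p_0\to0$ as $L\to\infty$.*

The condition on $\kappa_0$ says that every bright state scatters light. All terms of Eq. (2) are proportional to the pump intensity, so lowering the intensity does not change $p_0$.

Equation (8) holds because the exit rate is at least $c\gamma$ and the competing jump rate is at most $\kappa$. To prove the second statement, we count the photon modes through which the excitation can leave. Below, $C$ denotes constants independent of $L$.

The sector with one bright atom and no vibrational quanta has dimension $d=Ng_bg_d^{N-1}$, where $g_b$ and $g_d$ are the dimensions of the two manifolds. In this sector,
$$\dot\sigma=-M\sigma-\sigma M^\dagger+\mathcal R(\sigma),\qquad\mathcal R(\sigma)=\langle J_B\sigma J_B^\dagger\rangle_\Omega,$$
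with $M+M^\dagger\ge\hat\Gamma$ and $\sigma(0)=1/d$. The pump average now runs over the given beams.

Since $J_B$ acts only on the one bright atom, $\mathcal R(1)\le C$. Since $e^{-Mt}$ is a contraction, expansion in powers of $\mathcal R$ gives $\sigma(t)\le e^{Ct}/d$. Also, $\mathrm{Tr}\,\sigma(t)\le e^{-\kappa_0t}$. Conditioning on the last $\mathcal R$ jump, we obtain for any $t_0$
$$p_0\le e^{Ct_0}p+e^{-\kappa_0t_0},\qquad p=\frac1d\int_0^{t_0}\mathrm{Tr}\big(e^{-M^\dagger t}\hat\Gamma e^{-Mt}\big)dt. \tag{9}$$

Let $\mathcal O$ map a state $\psi$ to its emission amplitude $J_Ae^{-Mt}\psi$, regarded as a function of $t\in[0,t_0]$, the beam, and the emitted mode. Then $p=\|\mathcal O\|_2^2/d$ in the Hilbert-Schmidt norm. The inequality $M+M^\dagger\ge\hat\Gamma$ makes $\mathcal O$ a contraction.

Project the amplitude onto functions that are constant on each of $n$ equal time intervals and polynomial in $\hat{\mathbf k}$ of degree at most $\ell+2$, where $\ell=\lceil2ekL\rceil$. There are three contributions to bound.

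1. The projected part has squared norm at most the rank of the projection, which is $O(n\ell^2g_d^N)$. It contributes $O(n/L)$ to $p$.

2. The Taylor polynomial of degree $\ell-1$ approximates $e^{-i\mathbf k\cdot\mathbf R_j}$ to within $(kL)^\ell/\ell!\le2^{-\ell}$. The transverse projector adds two to the degree. The angular remainder therefore contributes $O(4^{-\ell})$.

3. The time derivative of $\mathcal O\psi$ is $-\mathcal OM\psi$. By Poincaré's inequality, the temporal remainder contributes at most $(t_0/\pi n)^2\|M\|_2^2/d$. The on-site blocks of $M$ are bounded, and the dipole-dipole block between sites $j$ and $l$ is $O(|\mathbf R_j-\mathbf R_l|^{-1})$. Summing their squares gives $\|M\|_2^2/d=O(L)$.

Choosing $n\sim L^{2/3}$ gives $p=O(L^{-1/3})$ at fixed $t_0$. Taking $L\to\infty$ and then $t_0\to\infty$ in Eq. (9) proves the result.

A number of beams that grows slowly with $N$ does suffice. For one unpolarized beam, $\hat\Gamma$ is a positive quadratic form in the $8N$ independent components of the $A_j$. Its matrix has norm at most $b_*=O(L)$. To see this, divide the emission sphere into six patches, each a graph over a coordinate plane. Then apply the Cauchy-Schwarz inequality across the $O(L)$ lattice planes and Parseval's identity within them.

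The matrix Chernoff bound [15] concerns a sum of independent positive $D\times D$ matrices of norm at most $b_*$. If the mean of the sum is at least $\mu$, its least eigenvalue falls below $\mu/2$ with probability at most $De^{-\mu/8b_*}$. For $N_p$ random beam directions, Sec. III gives $\mu=cN_p$. Thus Eq. (4) holds with $c/2$, except with probability $8Ne^{-cN_p/8b_*}$, and $N_p=O(N^{1/3}\ln N)$ beams are enough.

## V. Loading dynamics

A cooling cycle consists of a red-sideband pulse along each of $x$, $y$, and $z$. Each pulse is followed by diffuse pumping for a time $\tau$.

We take the pulse along $\alpha$ to be an ideal adiabatic passage. It makes every dark atom with $n_\alpha\ge1$ bright. For each atom it conserves $n_\alpha+P$ and the other two vibrational numbers. Initially the atoms are dark, in an arbitrary state with $\langle N_v\rangle=N\bar n$.

**Result 3.** *Let $\xi<1$ and $\delta=e^{-c\gamma\tau}$. Let $W_l$ be the mean number of atoms outside the dark three-dimensional vibrational ground state after $l$ cycles. For every $N$ and every arrangement of the atoms,*
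$$\frac1N\sum_{l=0}^\infty W_l\ \le\ \frac{1+\delta+\xi}{(1-\delta)(1-\xi)}\,\bar n\ \equiv\ n_* . \tag{10}$$

Consequently, at least one of the first $n_c$ cycles ends with a ground-state fraction of $1-n_*/n_c$ or more. Stopping after a uniformly random one of these cycles gives the same bound on average.

For the proof, define
$$\Phi=\langle N_v\rangle+\xi\langle N_b\rangle\ge0.$$
By Eqs. (3) and (4), $\Phi$ does not increase during pumping.

Let $Y_i$ and $V_i$ be the mean bright numbers just before and just after pulse $i$. Then $Y_1=0$ and $Y_{i+1}\le\delta V_i$. The pulse conserves $N_v+N_b$, so it lowers $\Phi$ by $(1-\xi)(V_i-Y_i)$. Summing over any initial sequence of pulses gives
$$N\bar n\ \ge\ (1-\xi)\sum_i(V_i-Y_i)\ \ge\ (1-\xi)(1-\delta)\sum_iV_i. \tag{11}$$

Now consider a cycle with pulses $i$, $i+1$, and $i+2$. At its start, the mean number of atoms that are bright or have $n_x\ge1$ is at most $Y_i+V_i$.

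Just before pulse $i+1$, the mean number with $n_y\ge1$ is at most $Y_{i+1}+V_{i+1}$. Its value at the start of the cycle can exceed this only by the mean number of intervening jumps from $n_y=1$ to $n_y=0$. The same holds for $n_z$ and pulse $i+2$.

By Eq. (3), such jumps along all axes together have rate at most $\kappa\langle N_b\rangle$. By Eq. (4), their mean number in the pumping period after pulse $i'$ is at most $\xi V_{i'}$. At the start of the cycle, therefore,
$$W\le\sum_{i'=i}^{i+2}\big[Y_{i'}+(1+\xi)V_{i'}\big].$$
Summing over cycles and using $\sum Y_i\le\delta\sum V_i$ with Eq. (11) proves Eq. (10).

The independence of $N$ survives the exchange of vibrational quanta between sites. Take identical wells with three distinct axis frequencies, and retain $m$ levels per axis. The sideband jump operators become the collective sums $q_\alpha u_\alpha\sum_jJ_{T,j}\hat a_{j\alpha}^{(\dagger)}$. The Hamiltonian then conserves $N_b$ and each $N_\alpha=\sum_jn_{j\alpha}$.

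The function $q^2w(q)$ is bounded and has bounded support, and $\mathcal F(T)\le\sum_{\mu\nu}|T^{\mu\nu}|^2$. The folding used for Eq. (6) thus bounds the total upward and downward rates each by $C'm\eta^2(\gamma/\beta)N_b$, where $C'$ depends only on $a/\lambda$. Equation (11) follows with $\xi'=C'm\eta^2/(\beta c)$ in place of $\xi$, provided $\xi'<1$. In the last step we count quanta instead of atoms, using $\langle N_\alpha\rangle\le(m-1)(Y_i+V_i)$ before a pulse along $\alpha$. This gives Eq. (10) with $\xi'$ and an extra factor $m$.

## VI. Initial entropy and phase-space density

Let $f$ be the fraction of occupied sites in the cloud. Each vibrational ground state is one cell of phase space. By Eq. (10), the PSD delivered to the trap obeys
$$\rho\ \ge\ f\,(1-n_*/n_c), \tag{12}$$
independently of $N$. This PSD is summed over the dark Zeeman states. The same convention reproduces the PSD of Ref. [1] from its quoted density and temperature.

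As an example, we take $^{87}$Rb with the following inputs.

- The pump is 100 MHz above the $D_1$ transition $F=2\to F'=2$, so $\lambda=795$ nm and $\beta>0.49$. Its rate is $\gamma=2\times10^3\ \mathrm{s}^{-1}$.
- The lattice has $a=530$ nm and vibrational frequencies $\omega\ge2\pi\times190$ kHz. Then $c=1/5$, $\eta^2<0.0192$, and $\xi<0.4$.
- The initial temperature is 14.7 µK, the value found in Ref. [1], so $\bar n<3.5$.
- There are $N=9\times10^7$ atoms at $f=0.4$. This is what pair loss leaves of $1.8\times10^8$ atoms distributed at random with 0.8 atoms per site. A filling of 0.44 has been obtained in this way with cesium [16].

With $\tau=5$ ms, we have $\delta=e^{-2}$ and $n_*<10.5$. For $n_c=105$, or at most 1.6 s of pumping, Eq. (12) gives
$$\rho\ge0.36,\qquad N_{\mathrm{ground}}\ge8.1\times10^7. \tag{13}$$
This is over 300 times the PSD of Ref. [1], with 26 times as many atoms. At unit filling the same parameters give $\rho\ge0.9$.

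We follow Olshanii and Weiss [17] in converting the lattice occupation into a condensate fraction. This step assumes that the atoms outside the dark ground state are removed, and that the rest are transferred isentropically to an ideal gas in a harmonic trap.

Before the transfer, each site is empty or holds one of $g_d$ states. Subadditivity and concavity of the entropy bound the entropy per atom by
$$\frac{\mathcal S}{k_B}\le\frac{-\rho\ln\rho-(1-\rho)\ln(1-\rho)}{\rho}+\ln g_d .$$
For $\rho\ge0.36$ and $g_d=3$, this is below 2.914. In a large harmonic trap, the entropy per uncondensed atom is at least $4k_B\zeta(4)/\zeta(3)>3.60\,k_B$. At least 19% of the atoms, or $1.5\times10^7$, are therefore condensed under these assumptions.

The method can also load a single Zeeman state $|d\rangle$ of $F=1$. We count the other seven ground states as bright. During pumping, microwaves step through global unitaries $U$ on these states, faster than the collective rates. We choose the clock and shift matrices with a random common phase, so that $U^\dagger OU$ averages to $(\mathrm{Tr}\,O/7)P$.

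The averaged equation is a mixture of equations of the form (2), with $A$ replaced by $|d\rangle\langle d|AU$. This tensor is still traceless, so the inequality in Eq. (4) holds for each member. The averaged pumping and scattering rates are $5\gamma/21$ and $5\gamma/7\beta$. Equation (12) thus holds for one Zeeman state, with $\beta$ replaced by $\beta/3$. Tripling $\omega$ and lengthening $\tau$ by the factor 21/5 restores the PSD values above.

## VII. Discussion

The scheme differs from earlier remedies in how it treats the cloud size. Festina lente pumping [8, 9] makes reabsorption events less harmful, but Result 2 shows that it cannot preserve recoil-free pumping in a large compact lattice. This agrees with the nonradiative bands found for infinite three-dimensional arrays [18]. Result 2 does not exclude partial cooling with plane waves. It also does not cover thin clouds or a transition frequency that varies across the cloud.

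The modulation of Ref. [11] mitigates reabsorption. The additions here are the gap (4), which is uniform in the atom number and valid for every many-atom state, and the cooling bound (10). We know of no earlier bound of either kind for an optically thick three-dimensional sample.

The following are estimates, not proofs, of the effects omitted from Eq. (2). The example cloud has radius $L=200$ µm and a resonant optical depth $b=(f/a^3)\lambda^2L/2\pi\approx54$.

- The fastest collective rate is of order $\gamma b$, about one tenth of $\omega$, so the sidebands remain resolved.
- One-photon reabsorption has probability about $b(\Gamma_e/2\Delta)^2\approx0.05$, where $\Gamma_e$ is the natural linewidth and $\Delta$ is the pump detuning.
- A diffuse pump of bandwidth $\Delta\omega_p=2\pi\times10$ MHz leaves a residual reabsorption of order $\gamma b/\Delta\omega_p\approx2\times10^{-3}$.
- Dark atoms scatter at about $5\times10^{-4}$ of the bright rate, which amounts to three photons per atom over the sequence.
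- The Lamb-Dicke expansion parameter $\eta^2(2\langle n_\alpha\rangle+1)$ is initially about 0.06.

The first three effects grow as $N^{1/3}$. Much larger clouds would therefore need a slower, broader, and more detuned pump, and the hyperfine splitting eventually limits the detuning.

The example is also technically demanding. It needs a lattice depth of about 210 µK per axis across the cloud, prior compression to the stated filling, and optical access from all sides. Equation (13) is a prediction of the model and does not replace the measured records of Refs. [1–7].

## VIII. Summary and outlook

We have shown that diffuse optical pumping gives a three-dimensional lattice gas a decay gap independent of the atom number. Within the Lamb-Dicke master equation, sideband cooling then brings the PSD arbitrarily close to the filling fraction, in a number of cycles that does not grow with the cloud. A fixed set of plane-wave beams loses recoil-free pumping in the same limit.

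Equation (4) can be tested without any cooling, by comparing the hyperfine pumping time for collimated and diffuse light as the cloud grows. Its proof uses only the lattice geometry and the tracelessness of the pumping tensor. It therefore applies to hyperfine pumping of other alkali atoms, including fermionic isotopes.

## References

[1] K. Shibata, S. Yonekawa, and S. Tojo, arXiv:1611.08960.

[2] A. J. Kerman, V. Vuletić, C. Chin, and S. Chu, Phys. Rev. Lett. **84**, 439 (2000).

[3] D.-J. Han *et al.*, Phys. Rev. Lett. **85**, 724 (2000).

[4] S. Stellmer, B. Pasquiou, R. Grimm, and F. Schreck, Phys. Rev. Lett. **110**, 263003 (2013).

[5] A. Urvoy, Z. Vendeiro, J. Ramette, A. Adiyatullin, and V. Vuletić, arXiv:1902.10361.

[6] W. Xu *et al.*, arXiv:2312.07708.

[7] M. Xin, W. S. Leong, Z. Chen, Y. Wang, and S.-Y. Lan, Nat. Phys., doi:10.1038/s41567-024-02677-9. The quoted figures are from the contribution of Y.-C. Tien *et al.* to arXiv:2611.21997.

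[8] J. I. Cirac, M. Lewenstein, and P. Zoller, Europhys. Lett. **35**, 647 (1996); Y. Castin, J. I. Cirac, and M. Lewenstein, Phys. Rev. Lett. **80**, 5305 (1998).

[9] S. Wolf, S. J. Oliver, and D. S. Weiss, Phys. Rev. Lett. **85**, 4249 (2000).

[10] M. Fleischhauer, Europhys. Lett. **45**, 659 (1999).

[11] A. R. Gorges *et al.*, "Suppression of reabsorption via modulation of light," arXiv:physics/0607215.

[12] T. Kinoshita, T. Wenger, and D. S. Weiss, Phys. Rev. A **71**, 011602 (2005).

[13] R. H. Lehmberg, Phys. Rev. A **2**, 883 (1970).

[14] A. E. Ingham, Math. Z. **41**, 367 (1936).

[15] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).

[16] M. T. DePue *et al.*, Phys. Rev. Lett. **82**, 2262 (1999).

[17] M. Olshanii and D. Weiss, arXiv:cond-mat/0205243.

[18] W. Xie and J. C. Schotland, arXiv:2512.24596.
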